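\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Isoperimetric Bounds of Optimal Order\\ for Eigenvalues of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{Key words and phrases: Isoperimetric ratio, eigenvalues, Laplacian, closed hypersurfaces.}

\begin{abstract}
The inequality of Fang and Xia for the sum of the first $n$ nonzero Laplace eigenvalues of a closed hypersurface in $\R^n$ is improved in every dimension $n\ge3$. The best exponent of the isoperimetric ratio in this inequality is shown to be $2-\Theta(1/n)$, and the optimal bound is determined in the limit $n\to\infty$. The exponent $1$ conjectured by Fang and Xia is disproved for all $n\geq5$. At fixed enclosed volume, every eigenvalue grows at most like the squared logarithm of the isoperimetric ratio, and this order is attained.
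\end{abstract}

\section{Introduction and the main results}

Let $M$ be a smooth closed connected hypersurface embedded in $\R^n$, $n\geq3$, and let $\om$ be the domain that it bounds. We list the eigenvalues of the Laplacian of $M$, with multiplicity, as
\[
0=\la_0<\la_1\leq\la_2\leq\cdots\nearrow\infty .
\]
A classical problem is to bound them using only the area $|M|$ and the volume $|\om|$. With $\omega_n$ the volume of the unit ball, put
\[
R=\Big(\frac{|\om|}{\omega_n}\Big)^{1/n},\qquad I=\frac{|M|}{n\omega_nR^{n-1}},\qquad
\Lambda=\frac{R^2}{n(n-1)}\sum_{i=1}^n\la_i .
\]
Round spheres have $I=\Lambda=1$, and every other hypersurface has $I>1$.

Reilly \cite{r} and Chavel \cite{ch} proved that $\la_1R^2\leq(n-1)I^2$, and Wang and Xia \cite{wx} replaced $I^2$ by $I$. For higher eigenvalues, Colbois, El Soufi and Girouard \cite{ceg} obtained
\begin{equation}\label{ceg}
\la_kR^2\leq C_nk^{2/(n-1)}I .
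\end{equation}
Fang and Xia \cite[Theorem 1.1]{fx} extended the Reilly--Chavel inequality to
\begin{equation}\label{fx}
\sum_{i=1}^n\la_i\leq\frac{n-1}{n}\cdot\frac{|M|^2}{|\om|^2},\qquad\text{that is,}\quad\Lambda\leq I^2 .
\end{equation}
They conjectured \cite[Conjecture 2.1]{fx} that the Wang--Xia inequality extends as well:
\begin{equation}\label{conj}
\sum_{i=1}^n\la_i\leq\frac{(n-1)|M|}{|\om|}\Big(\frac{\omega_n}{|\om|}\Big)^{1/n},\qquad\text{that is,}\quad\Lambda\leq I .
\end{equation}

Our first theorem lowers the exponent in (\ref{fx}), and replaces the powers of $I$ in (\ref{ceg}) and (\ref{fx}) by a squared logarithm. Throughout, $C_n$ denotes a constant depending only on $n$.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that every $M$ as above satisfies
\begin{equation}\label{a}
\sum_{i=1}^n\la_i\leq\frac{n-1}{n}\cdot\frac{|M|^2}{|\om|^2}\cdot I^{-c/n},\qquad\text{that is,}\quad\Lambda\leq I^{2-c/n},
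\end{equation}
with equality if and only if $M$ is a round sphere. Moreover,
\begin{equation}\label{b}
\la_nR^2\leq10^4\big(n-1+4\log^2(2I)\big)
\end{equation}
and, for all $k\geq1$,
\begin{equation}\label{c}
\la_kR^2\leq C_nk^{2/(n-1)}\log^2(2I).
\end{equation}
\end{theorem}

The best possible bound for $\Lambda$ is the function
\[
\Lambda_n^*(t)=\sup\{\Lambda(M):M\subset\R^n,\ I(M)\leq t\}.
\]
We determine its limit in high dimensions. Set $s_*=2/(e\log2)=1.0614\ldots$

\begin{theorem}\label{th2}
If $t_n\geq1$ and $\log t_n=o(\sqrt n)$, then
\[
\Lambda_n^*(t_n)=\min\{t_n^2,\,s_*\}+o(1)\qquad(n\to\infty).
\]
\end{theorem}

In particular, (\ref{conj}) is false for large $n$. It already fails in dimension five, and the exponent in (\ref{a}) is optimal up to the value of $c$.

\begin{theorem}\label{th3}
{\rm(i)} If $\Lambda\leq I^\gamma$ for all ellipsoids in $\R^n$, then
\begin{equation}\label{gam}
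\gamma\geq2-\frac{10n^2+8n+8}{(n-1)(n+2)^2}>2-\frac{10}n .
\end{equation}
{\rm(ii)} For every $n\geq5$, there is a smooth convex hypersurface in $\R^n$ which violates {\rm(\ref{conj})}.
\end{theorem}

Hypersurfaces of unit area with large $\la_1$ were constructed in \cite{cde}. Our last theorem fixes the enclosed volume instead. It shows that (\ref{b}) is optimal up to an absolute factor, and (\ref{c}) up to a factor depending only on $n$.

\begin{theorem}\label{th4}
There is an absolute constant $C$ such that, for $n\geq3$, $k\geq1$ and $t\geq1$,
\[
\sup_{I\leq t}\la_1R^2\geq\frac{n+\log^2(2t)}{C},\qquad
\sup_{I\leq t}\la_kR^2\geq\frac{k^{2/(n-1)}\log^2(2t)}{C_n}.
\]
\end{theorem}

Thus $\Lambda_n^*(t)$ is comparable to $1+n^{-1}\log^2t$, uniformly in $n$ and $t$. We do not decide (\ref{conj}) for $n=3,4$, and our value of $c$ is very small.

The proof of (\ref{a}) builds on that of (\ref{fx}). It also uses the inequality for boundary moments with which Zhang, Tang and Li \cite{ztl} recently solved Henrot's problem on products of Steklov eigenvalues; the convex case is in \cite{hps}. Three ideas in the proof of (\ref{b}) and (\ref{c}) are borrowed. Averaging over a Hilbert space of trial functions goes back to Kr\"oger \cite{k}, and the link between spectral gaps and exponential concentration to Gromov and Milman \cite{gm}. As in \cite{ceg}, the isoperimetric inequality is used to keep part of $M$ outside a small set.

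\section{A Proof of Theorem \ref{th1}}

We scale so that $R=1$. Let $\mu$ be the area measure of $M$ divided by $n\omega_n$, so that $\mu(M)=I$. We write $\nabla$ and $\ov\nabla$ for the gradients on $\R^n$ and $M$, $\nu$ for the outward unit normal, and $\langle\cdot\rangle_\om$ for the mean over $\om$.

For a Lipschitz function $g\geq0$, the sharp $L^1$ Sobolev inequality and H\"older's inequality give
\[
\int_Mg+\int_\om|\nabla g|\geq n\omega_n^{1/n}\|g\|_{L^{n/(n-1)}(\om)}\geq n\int_\om g .
\]
Hence
\begin{equation}\label{sob}
\int g\,d\mu\geq\langle g\rangle_\om-\frac1n\langle|\nabla g|\rangle_\om .
\end{equation}

If $m$ is a measure on $M$ with positive continuous density, let $\la_k(m)$, $k\ge0$, be the min-max values of $\int|\ov\nabla u|^2dm/\int u^2dm$.

\begin{lemma}\label{l1}
{\rm(i)} If $w$ is $a$-Lipschitz, then $|\la_k(e^{2w}m)^{1/2}-\la_k(m)^{1/2}|\leq a$.

{\rm(ii)} Let $F$ be a Lipschitz map from $M$ to a separable real Hilbert space. There is a subspace $E$ of dimension at most $k$ whose orthogonal projection $P_E$ satisfies
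\begin{gather*}
\la_k(m)\int\big(|F|^2-|P_EF|^2\big)dm\leq\int|\ov\nabla F|^2dm,\\
\Big(\int|P_EF|^2dm\Big)^2\leq k\iint\big(F(x),F(y)\big)^2dm(x)\,dm(y).
\end{gather*}
\end{lemma}

{\it Proof.} Part (i) follows from the min-max principle and the substitution $u\mapsto e^{\pm w}u$.

For (ii), let $u_0,\dots,u_{k-1}$ be the first eigenfunctions, and let $E$ be spanned by the vectors $\int u_jF\,dm$. If $e\perp E$, then $(e,F)$ is a trial function for $\la_k(m)$. Summing over an orthonormal basis of $E^\perp$ gives the first inequality. The second is $(\tr P_ET)^2\leq k\tr T^2$ for $T=\int F\otimes F\,dm$. \hfill$\Box$

\begin{lemma}[Zhang--Tang--Li \cite{ztl}]\label{l2}
If $R=1$, then $\prod_{i=1}^n\int_Mx_i^2\geq\omega_n^n$.
\end{lemma}

{\it Proof.} We recall their argument. Choose a positive diagonal matrix $B$ with $\det B=1$ and $\int_M|Bx|^2=n(\prod_i\int_Mx_i^2)^{1/n}$. Put $y=Bx$, $\theta=y/|y|$ and $f(y)=|y|(\theta\cdot B\theta)^{1/(n+1)}$. By the arithmetic-geometric mean inequality,
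\[
\operatorname{div}_x(|y|y)=|y|(\tr B+\theta\cdot B\theta)\geq(n+1)f(y).
\]
The spherical mean of $(\theta\cdot B\theta)^{-n/2}$ is $1$, so Jensen's inequality gives $|\{f<s\}|\leq\omega_ns^n$. Therefore
\[
\int_M|Bx|^2\geq(n+1)\int_{B\om}f\geq(n+1)\omega_n\int_0^1(1-s^n)ds=n\omega_n .
\]
\hfill$\Box$

\vskip0.3cm
{\it Proof of (\ref{b}) and (\ref{c}).} For $\kappa>0$, define $G=G_\kappa:\R^n\to L^2(\R^n)$ by $G(x)=(2\kappa^2/\pi)^{n/4}e^{-\kappa^2|x-\,\cdot\,|^2}$. Then
\[
(G(x),G(y))=e^{-\kappa^2|x-y|^2/2},\qquad|G|=1,\qquad(\partial_iG,\partial_jG)=\kappa^2\delta_{ij}.
\]
For $\dim E\leq k$, the function $h_E=|P_EG|^2$ takes values in $[0,1]$. It is $\kappa$-Lipschitz, since $\partial_vh_E=((2P_E-1)G,\partial_vG)$. We claim that $h=h_E$ satisfies
\begin{equation}\label{h}
\int_\om h\leq kA,\qquad\int_\om|\nabla h|\leq2\kappa kA,\qquad\int_\om h^n\leq\binom{k+n-1}{n}\frac{A}{n^{n/2}},
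\end{equation}
where $A=(2\pi)^{n/2}\kappa^{-n}$.

Indeed, the Fourier transform of $e^{-\kappa^2|x|^2/2}$ is $Ae^{-|\xi|^2/(2\kappa^2)}$. So for a unit vector $e$, Plancherel's theorem shows that $f=(e,G)$ has $\int_{\R^n}f^2\leq A$ and $\int_{\R^n}|\nabla f|^2\leq\kappa^2A$. Summing over an orthonormal basis of $E$ gives the first two bounds. For the third we use symmetric tensor powers, as in Welch \cite{w}. We have $h_E^n=|P_{\operatorname{Sym}^nE}\,G^{\otimes n}|^2$, and $G^{\otimes n}$ has the same inner products as $G_{\kappa\sqrt n}$. The first bound therefore applies with $\kappa\sqrt n$ and $\dim\operatorname{Sym}^nE$ in place of $\kappa$ and $k$.

Let $\mathcal K$ be the closed convex hull of the functions $h_E$ in $C(\ov\om)$. It is compact. By convexity and lower semicontinuity, its members satisfy $0\leq h\leq1$, $|\nabla h|\leq\kappa$ and (\ref{h}). We now choose $\kappa$ so that
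\begin{equation}\label{half}
\mu\{h\leq1/2\}\geq1/2\qquad\text{for all }h\in\mathcal K .
\end{equation}
Apply (\ref{sob}) to $g=(1-(2h)^p)_+$. For $p=1$ it gives
\[
\mu\{h\leq1/2\}\geq1-2kA(1+2\kappa/n)/\omega_n,
\]
so (\ref{half}) holds with $\kappa=C_nk^{1/(n-1)}$. When $k=n$, we take $p=n+1$ instead. Using $\binom{2n-1}n\leq4^{n-1}$ and $\omega_n\geq(4/n)^{n/2}$, we get
\[
\mu\{h\leq1/2\}\geq1-2^{n+1}(1+2\kappa)\langle h^n\rangle_\om\geq1-\frac{1+2\kappa}2\Big(\frac{32\pi}{\kappa^2}\Big)^{n/2}.
\]
In this case (\ref{half}) holds with $\kappa=50$ for every $n\geq3$.

Put $a=2\log(2I)$, and let $h$ minimize $Z=\int e^{-2ah}d\mu$ over $\mathcal K$. Let $m=e^{-2ah}\mu/Z$. Differentiating along the segment from $h$ to $h_E$ gives $\int h_E\,dm\leq\int h\,dm$ whenever $\dim E\le k$. Lemma \ref{l1}(ii), applied to $\mu$ and $F=e^{-ah}G$, then yields
\[
\la_k\Big(1-\int h\,dm\Big)\leq\kappa^2(n-1+a^2).
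\]
By (\ref{half}), $Z\geq e^{-a}/2$. Jensen's inequality gives
\[
\exp\Big(2a\int h\,dm\Big)\leq\int e^{2ah}dm=\frac IZ\leq e^{3a/2},
\]
so $\int h\,dm\leq3/4$. Hence $\la_k\leq4\kappa^2(n-1+4\log^2(2I))$, and the two choices of $\kappa$ prove (\ref{c}) and (\ref{b}). \hfill$\Box$

\vskip0.3cm
{\it Proof of (\ref{a}).} By (\ref{b}), there is an absolute constant $I_0$ such that $\Lambda<I$ whenever $I\geq I_0$. Spheres give equality in (\ref{a}), so we may assume $1<I<I_0$. It suffices to find an absolute $c\in(0,1]$ with
\begin{equation}\label{D}
D:=n(n-1)(1-\Lambda/I^2)\geq cn\log I,
\end{equation}
for then $\Lambda\leq I^2(1-cn^{-1}\log I)<I^{2-c/n}$.

Write $\langle f\rangle$ for the mean over $M$, $\|f\|^2=\langle|f|^2\rangle$, and $\mathcal R(f)$ for the Rayleigh quotient. Choose coordinates so that $1,x_1,\dots,x_n$ are orthogonal on $M$, and set
\[
\sigma_i=n\|\nu_i\|^2,\qquad\beta_i=\frac1{nI^2\|x_i\|^2},\qquad\eta_i=\nu_i-I\beta_ix_i .
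\]
The divergence theorem reads $\langle\partial_iF\rangle_\om=nI\langle F\nu_i\rangle$. It follows that $\delta_i:=\sigma_i-\beta_i=n\|\eta_i\|^2\geq0$. Put $\delta=\sum\delta_i=n-\sum\beta_i$. Since $\mathcal R(x_i)=I^2(n-\sigma_i)\beta_i$ and $\sum_{i\leq n}\la_i\leq\sum\mathcal R(x_i)$, we have
\begin{equation}\label{D2}
D\geq n(n-1)-I^{-2}\sum\mathcal R(x_i)=\sum(\beta_i-1)^2+\sum(n-2+\beta_i)\delta_i .
\end{equation}
Lemma \ref{l2} says that $\prod\beta_i\leq I^{-n}$. Let $\beta_1\leq1$ be the least of the $\beta_i$. Then
\[
n\log I\leq\sum\Big(\frac1{\beta_i}-1\Big)=\sum\frac{(\beta_i-1)^2}{\beta_i}+\delta\leq\frac D{\beta_1}.
\]
Put $\ep=1/(40I_0)$. If $\beta_1\geq\ep^4$, this proves (\ref{D}). If $\delta\geq\ep^4$, then (\ref{D2}) gives $D\geq\ep^4n/3$, which proves (\ref{D}) because $I<I_0$.

Suppose finally that $\beta_1<\ep^4$ and $\delta<\ep^4$. Then $\|\nu_1\|\leq2\ep^2/\sqrt n$ and $\|\eta\|\leq\ep^2/\sqrt n$. We shall find one more trial function. Let $s=\ep\sqrt n$ and $f=\cos(sx_1)$. Let $\ell=\langle f\rangle+v\cdot x$ be the projection of $f$ onto the affine functions in $L^2(M)$, and put $g=f-\ell$. We have $v_i=nI\langle f(\nu_i-\eta_i)\rangle$, and $\langle f\nu_i\rangle=0$ for $i>1$. Thus $|v|\leq3I\ep s$ and $|\nabla g|\leq2s$.

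The divergence theorem also gives $|\langle\partial_1F\rangle_\om|\leq2I\ep s\|F\|$. Taking $F=\sin(2sx_1)$ and $F=\ell\sin(sx_1)$, and using $\|\ell\|\leq1$, we find
\[
|\langle\cos(2sx_1)\rangle_\om|\leq I\ep,\qquad|\langle\ell f\rangle_\om|\leq5I\ep .
\]
Hence $\langle|g|\rangle_\om\geq\langle gf\rangle_\om\geq\frac12-6I\ep$. By (\ref{sob}), $I\|g\|\geq\frac12-8I\ep\geq\frac14$, and so $\mathcal R(g)\leq64s^2I^2\leq nI^2/3$.

The functions $1,x_1,\dots,x_n,g$ are orthogonal, and $\sum\mathcal R(x_i)\leq n(n-1)I^2$ by (\ref{D2}). Therefore
\[
\sum_{i=1}^n\la_i\leq\frac n{n+1}\sum_{i=1}^{n+1}\la_i\leq\frac{n^2(n-2/3)}{n+1}I^2 .
\]
This gives $D\geq n/4$, and (\ref{D}) follows. \hfill$\Box$

\vskip0.2cm
{\bf Remark 2.1.} The analogue of (\ref{conj}) for the geometric mean is true, as a direct consequence of Lemma \ref{l2}. The min-max principle and Hadamard's determinant inequality give
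\[
\prod_{i=1}^n\la_i\leq\prod_{i=1}^n\mathcal R(x_i)=I^{2n}\prod_{i=1}^n(n-\sigma_i)\beta_i\leq\big((n-1)I\big)^n .
\]

\section{A Proof of Theorem \ref{th2}}

The constant $s_*$ comes from an inequality of Specht \cite{s}: the arithmetic and geometric means of numbers in an interval $[b,2b]$ satisfy
\begin{equation}\label{specht}
\mathrm{AM}\leq s_*\,\mathrm{GM}.
\end{equation}
To see this, take $b=1$. Concavity of the logarithm gives $\mathrm{GM}\geq2^{\mathrm{AM}-1}$, and $x2^{1-x}\leq s_*$. Equality is approached when a proportion $1/\log2-1$ of the numbers equal $2$ and the rest equal $1$.

\vskip0.3cm
{\it Proof of the upper bound.} In view of (\ref{fx}), we must show that $\limsup\Lambda\leq s_*$ along every sequence of hypersurfaces with $n\to\infty$, $R=1$ and $\log I=o(\sqrt n)$. Suppose not, and put
\[
\kappa_i=\frac1n\max\{\la_i,\la_n/2\},\qquad1\leq i\leq n .
\]
By (\ref{specht}), there is a fixed $\ep>0$ such that, along a subsequence,
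\begin{equation}\label{contra}
\prod\kappa_i\geq e^{6\ep n}.
\end{equation}
Together with (\ref{b}), this gives $n\leq\la_n\leq Cn$. Choose $a=o(\sqrt n)$ with $a/(n^{2/5}+\log I)\to\infty$, and put $\eta=\exp(-n^{2/5})$.

\begin{lemma}\label{l3}
There is a fixed $r>0$ with the following property for large $n$. If $w$ is $a$-Lipschitz and $m$ is the probability measure proportional to $e^{2w}\mu$, then there is a solid ellipsoid $A$ with $m(A)\geq\eta$ whose $2r$-neighborhood has volume at most $e^{-\ep n}\omega_n$.
\end{lemma}

{\it Proof.} All estimates below are uniform in $w$.

{\it Step 1: localization.} By Lemma \ref{l1}(i), $\la_n(m)\geq n/2$. Lemma \ref{l1}(ii) with $F=G_{1/2}$ then gives $\iint e^{-|x-y|^2/4}dm\,dm\geq1/(4n)$. So some ball of radius $2\sqrt{\log(8n)}$ has measure at least $1/(8n)$.

Let $L=n^{1/3}$ and $\rho(x)=(1+|x|^2)^{1/2}$. Move the origin to a maximum point of $y\mapsto\int e^{-L\rho(x-y)}dm(x)$. The maximum value satisfies $Y\geq\exp(-CL\sqrt{\log n})$. Put $\tilde m=e^{-L\rho}m/Y$. From $\int e^{L\rho}d\tilde m=1/Y$ and Markov's inequality, we get
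\begin{equation}\label{mom}
\int\rho^p\,d\tilde m\leq C(\log n)^{p/2},\qquad1\leq p\leq16 .
\end{equation}
Since $\rho(x-y)\leq\rho(x)-x\cdot y/\rho(x)+|y|^2/2$, maximality gives
\[
\int e^{Lx\cdot y/\rho(x)}d\tilde m(x)\leq e^{L|y|^2/2}\qquad\text{for all }y.
\]
For a unit vector $v$, this implies $\int(x\cdot v/\rho)^{16}d\tilde m\leq CL^{-8}$. By (\ref{mom}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eight}
\int(x\cdot v)^8d\tilde m\leq CL^{-4}\log^4n .
\end{equation}
Also, Lemma \ref{l1}(i) shows that $\la_i(\tilde m)^{1/2}=\la_i^{1/2}+o(\sqrt n)$, uniformly in $i$.

{\it Step 2: trial functions.} Rotate the axes so that $\int x_ix_j\,d\tilde m=\alpha_i\delta_{ij}$ with $\alpha_1\geq\dots\geq\alpha_n$. By (\ref{mom}), $\sum\alpha_i\leq C\log n$. Let $d=\lfloor n/\log n\rfloor$. We claim that
\begin{equation}\label{two}
\la_{i-1}(\tilde m)\leq\frac1{\alpha_i},\qquad\la_n(\tilde m)\leq\frac{2+o(1)}{\alpha_{2d}} .
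\end{equation}
The first bound follows by testing on the span of $x_1,\dots,x_i$.

For the second, we may assume $\alpha_{2d}\geq1/\la_n(\tilde m)$. Let $z=(x_{d+1},\dots,x_{2d})$ and $b=\int|z|^2d\tilde m$. Then $b\geq d\alpha_{2d}\geq1/(C\log n)$. Consider $X=z\cdot z'$ under $\tilde m\otimes\tilde m$. We have $\E X^2\leq d\alpha_d^2\leq n^{-1+o(1)}$, while (\ref{mom}) and (\ref{eight}) give $\E X^8\leq n^{-4/3+o(1)}$. Hence
\[
\E X^4\leq(\E X^2)^{2/3}(\E X^8)^{1/3}\leq n^{-10/9+o(1)}.
\]
Apply Lemma \ref{l1}(ii) to $F=z\otimes z$, for which $|F|^2=|z|^4$ and $|\nabla F|^2=2(d+1)|z|^2$. We obtain
\[
\la_n(\tilde m)\big(b^2-n^{-1/18+o(1)}\big)\leq2(d+1)b,
\]
which proves (\ref{two}).

{\it Step 3: the ellipsoid.} Put $\tau_i=\max\{\alpha_i,1/\la_n\}$. For $i>2d$, (\ref{two}) gives $n\tau_i\leq(1+o(1))/\kappa_{i-1}$. The first $2d$ numbers $n\tau_i$ have mean at most $C\log^2n$, so their product is at most $e^{o(n)}$. Since $1/2\leq\kappa_i\leq C$, it follows from (\ref{contra}) that
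\[
A=\Big\{\sum x_i^2/\tau_i\leq n+1\Big\}
\]
has volume at most $e^{-3\ep n+o(n)}\omega_n$. It contains the centered ball of radius $(n/\la_n)^{1/2}\geq C^{-1/2}$. For $2r=\ep C^{-1/2}$, its $2r$-neighborhood therefore lies in $(1+\ep)A$, which has volume at most $e^{-\ep n}\omega_n$. Finally, Markov's inequality gives $m(A)\geq Y\tilde m(A)\geq Y/(n+1)\geq\eta$. \hfill$\Box$

\vskip0.2cm
We now apply the lemma repeatedly, as in the method of multiplicative weights. Let $g_0\equiv2r$. Given $g_j$, let $A_j$ be the ellipsoid for $w=ag_j$, and put
\[
g_{j+1}=\min\{g_j,\operatorname{dist}(\cdot,A_j)\},\qquad Z_j=\int e^{2ag_j}d\mu .
\]
Let $N=\lceil n/\eta\rceil=e^{o(n)}$. For $j\leq N$, the set $\{g_j<2r\}$ has volume $o(\omega_n)$. Applying (\ref{sob}) to $(g_j/r-1)_+$ gives $\mu\{g_j\geq r\}\geq1/2$. Hence $Z_j\geq e^{2ar}/2\geq2I/\eta$, by the choice of $a$. Since $g_{j+1}$ vanishes on $A_j$,
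\[
Z_{j+1}\leq(1-\eta)Z_j+I\leq(1-\eta/2)Z_j .
\]
Thus $I\leq Z_N\leq e^{-n/2}e^{4ar}I$, which is impossible for large $n$. \hfill$\Box$

\vskip0.3cm
{\it Proof of the lower bound.} Let $M=\{x\cdot Kx=1\}$ with $K=\operatorname{diag}(k_1,\dots,k_n)>0$. Put $\theta=K^{1/2}x\in S^{n-1}$ and $q=\theta\cdot K\theta$, and let $\E$ denote the mean over $S^{n-1}$. The area element is $(\det K)^{-1/2}\sqrt q\,d\theta$, and $\nu=Kx/\sqrt q$. Using $\ov\Delta x=-(\operatorname{div}_M\nu)\nu$, where $\ov\Delta$ is the Laplacian of $M$, we get
\begin{equation}\label{ell}
\begin{gathered}
R^2=(\det K)^{-1/n},\qquad I=R\,\E\sqrt q,\\
-\ov\Delta x_i=k_iWx_i,\qquad W=\frac{\tr K}q-\frac{|K\theta|^2}{q^2}.
\end{gathered}
\end{equation}
Let $\mathcal F_i$ be the space of functions which are odd in $x_i$ and even in the other coordinates. These spaces are invariant under $\ov\Delta$, and they are orthogonal to one another and to the constants.

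Fix $b\in(1,2)$ and take all $k_i\in[1,b]$, with means $\mathrm{AM}$ and $\mathrm{GM}$. Then $I^2\leq R^2\,\E q=\mathrm{AM}/\mathrm{GM}$. The function $q$ takes values in $[1,b]$ and has variance $O(1/n)$, and $\E(n\theta_i^2)^2\leq3$. So (\ref{ell}) gives $\|(\ov\Delta+nk_i)x_i\|=o(n)\|x_i\|$, uniformly in $i$ and $K$. Thus $-\ov\Delta$ has an eigenvalue $nk_i+o(n)$ on $\mathcal F_i$.

The map $\theta\mapsto x$ is $1$-Lipschitz, the gradient of $\log q$ is bounded, and $\la_{n+1}(S^{n-1})=2n$. By Lemma \ref{l1}(i), $\la_{n+1}(M)\geq(\sqrt{2n}-C)^2$. Since $b<2$, the $n$ eigenvalues found above must be $\la_1,\dots,\la_n$ for large $n$. Hence
\[
\Lambda=\mathrm{AM}/\mathrm{GM}+o(1).
\]
The values of $\mathrm{AM}/\mathrm{GM}$ on $[1,b]^n$ form an interval starting at $1$. Its right endpoint tends to $s_*$ as $n\to\infty$ and then $b\to2$. This completes the proof of Theorem \ref{th2}. \hfill$\Box$

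\section{Proofs of Theorems \ref{th3} and \ref{th4}}

{\it Proof of Theorem \ref{th3}(i).} In (\ref{ell}) take $k_i=1+\ep t_i$, where $\sum t_i=0$ and $\sum t_i^2=1$. All expansions below are modulo $O(\ep^3)$, with $n$ fixed. Put $p=\sum t_i\theta_i^2$ and $p_2=\sum t_i^2\theta_i^2$. Then $q=1+\ep p$ and
\[
W=n-1-n\ep p+\ep^2\big((n+1)p^2-p_2\big).
\]
Let $\E_if=\E(n\theta_i^2f)$ and $V_i=\E_ip^2-(\E_ip)^2$. The moments of the sphere give
\[
\E_ip=\frac{2t_i}{n+2},\quad\sum_i\E_ip^2=\frac2{n+2},\quad\sum_i\E_ip_2=1,\quad\sum_iV_i=\frac{2n}{(n+2)^2}.
\]

For small $\ep$, the numbers $\la_1,\dots,\la_n$ are the lowest eigenvalues on the spaces $\mathcal F_i$, and each is simple on its space. We have $\mathcal R(x_i)=k_i\E_i(W\sqrt q)/\E_i\sqrt q$. To first order, the residual $(-\ov\Delta-\mathcal R(x_i))x_i$ equals $-n\ep(p-\E_ip)\theta_i$. This is a spherical harmonic of degree three, whose eigenvalue exceeds $n-1$ by $2n+4$. By second order perturbation theory, the lowest eigenvalue on $\mathcal F_i$ is
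\begin{align*}
\mathcal R(x_i)-\frac{\ep^2n^2V_i}{2n+4}
={}&(1+\ep t_i)(n-1-n\ep\,\E_ip)\\
&+\ep^2\Big((n+1)\E_ip^2-\E_ip_2-\frac{n(n+1)}{n+2}V_i\Big).
\end{align*}
Summing over $i$, we obtain
\[
\sum_{i=1}^n\la_i=n(n-1)-\frac{n(3n^2+6n+4)}{(n+2)^3}\ep^2 .
\]
Moreover, $R^2=1+\ep^2/(2n)$ and $\E\sqrt q=1-\ep^2/(4n(n+2))$. Therefore
\[
\log\Lambda=\Big(\frac1{2n}-\frac{3n^2+6n+4}{(n-1)(n+2)^3}\Big)\ep^2,\qquad\log I=\frac{n+1}{4n(n+2)}\ep^2 .
\]
The quotient of the two coefficients is the middle term of (\ref{gam}). \hfill$\Box$

\vskip0.3cm
{\it Proof of Theorem \ref{th3}(ii).} For $n\geq9$ the middle term of (\ref{gam}) exceeds $1$, so an ellipsoid violates (\ref{conj}). For $5\leq n\leq8$ we use a cylinder with two caps.

Given $a>0$ and $\beta\geq1$, define $b\in(0,1]$ by $(n-2)/b^2=\beta(\beta+n-3)$. Let $M$ be the convex hypersurface of revolution with metric
\[
dt^2+b^2\cos^2\big((|t|-a)_+\big)\,g_{S^{n-2}},\qquad|t|\leq a+\pi/2 .
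\]
Although $M$ is not smooth, it suffices to show that it violates (\ref{conj}). Indeed, approximate it by smooth convex hypersurfaces. Their radial functions converge uniformly, with gradients converging boundedly almost everywhere. The induced metrics on $S^{n-1}$ are thus uniformly elliptic and converge almost everywhere, so the eigenvalues, areas and volumes converge.

Put
\[
c_d=\int_0^{\pi/2}\cos^{d-1}t\,dt,\qquad J=\int_0^{\pi/2}\cos^{n-1}t\,\sqrt{1-b^2\sin^2t}\,dt .
\]
Then $|M|=2(n-1)\omega_{n-1}b^{n-2}(a+c_{n-1})$ and $|\om|=2\omega_{n-1}b^{n-1}(a+J)$. The bound for $\sum\la_i$ asserted in (\ref{conj}) is
\[
B=\frac{(n-1)^2(a+c_{n-1})}{b(a+J)}\Big(\frac{c_{n+1}}{b^{n-1}(a+J)}\Big)^{1/n}.
\]

We need some one-dimensional estimates. On each half of $M$, let $t$ now denote signed distance from the junction, so that the cylinder is $[-a,0]$ and the cap is $[0,\pi/2]$.

On $[0,\pi/2]$ with weight $\cos^{d-1}t$, the Dirichlet condition at $0$ gives the eigenvalues $z_j=j(j+d-1)$, $j$ odd. The eigenfunctions are the odd Gegenbauer polynomials in $\sin t$, the first two being $\sin t$ and $3\sin t-(d+3)\sin^3t$. Let $w_j$ be the squared coefficients of the function $1$ in the orthonormal eigenbasis. Then
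\[
w_1=\frac{d+1}{d^2c_d},\qquad w_3=\frac{(d+1)(d+5)}{6d(d+2)^2c_d},\qquad\sum w_j=c_d .
\]
Expanding $v-v(0)$ in this basis and completing squares gives
\[
\int_0^{\pi/2}(v'^2-zv^2)\cos^{d-1}t\,dt=\sum(z_j-z)\phi_j^2-\Big(c_dz+z^2\sum\frac{w_j}{z_j-z}\Big)v(0)^2,
\]
where the $\phi_j$ are linear functionals of $v$. Define
\[
H_d(z)=c_dz+z^2\Big(\frac{w_1}{d-z}+\frac{w_3}{3d+6-z}+\frac{c_d-w_1-w_3}{5d+20-z}\Big).
\]
It follows that
\begin{equation}\label{cap}
\int_0^{\pi/2}(v'^2-zv^2)\cos^{d-1}t\,dt\geq-H_d(z)v(0)^2 .
\end{equation}
This holds for all $v$ if $z<d$, and on a subspace of codimension one if $d<z<3d+6$. In the same way,
\begin{equation}\label{cyl}
\int_{-a}^0(v'^2-zv^2)\,dt\geq-\sqrt z\tan(a\sqrt z)\,v(0)^2
\end{equation}
holds for all $v$ if $0<a\sqrt z<\pi/2$, and on a subspace of codimension one if $\pi/2<a\sqrt z<3\pi/2$. If $v(-a)=0$ and $0<a\sqrt z<\pi$, then (\ref{cyl}) holds with $\cot$ in place of $-\tan$.

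For positive numbers $p,q$, put $\ell=(n-2)/b^2+q$ and
\begin{align*}
X_1&=\sqrt p\cot(a\sqrt p)-H_{n-1}(p),\\
X_2&=-\sqrt\ell\tan(a\sqrt\ell)-H_{n-1}(\ell),\\
X_3&=-\sqrt q\tan(a\sqrt q)-H_{n-1+2\beta}(q-\beta).
\end{align*}
We choose the parameters as follows. The remaining rows are evaluations of the explicit formulas above.
\[
\begin{array}{c|cccc}
n&5&6&7&8\\ \hline
\beta&5/4&1&1&1\\
a&0.665&0.8&0.7&0.65\\
p&1.32&1.2&1.55&1.8\\
q&0.495&0.345&0.365&0.37\\ \hline
\ell&4.5575&4.345&5.365&6.37\\
X_1>&0.0007&0.04&0.01&0.02\\
X_2>&0.2&6&25&11\\
X_3>&0.0004&0.002&0.002&0.003\\
p+(n-1)\ell&19.55&22.925&33.74&46.39\\
B<&19.548&22.90&33.61&46.16
\end{array}
\]
For $n\geq6$ we have $b=1$ and $J=c_{n+1}$. For $n=5$ we have
\[
b^2=\tfrac{48}{65},\qquad c_{13/2}=0.510790\ldots,\qquad
J=\tfrac{3\pi}{16}\,{}_2F_1\big(-\tfrac12,\tfrac12;3;\tfrac{48}{65}\big)>0.5496 .
\]
The last bound follows by summing the series through degree seven and bounding the tail by a geometric series of ratio $48/65$. To the digits shown, $X_1$, $X_2$, $X_3$ are then $1.19910-1.19831$, $-14.018+14.235$ and $-0.35550+0.35593$.

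Now decompose functions on $M$ into spherical harmonics on $S^{n-2}$.

In degree zero, the odd eigenfunctions have eigenvalues at least $p$, because $X_1>0$. In each column, exactly one of the inequalities $\ell>n-1$ and $a\sqrt\ell>\pi/2$ holds. So $X_2>0$, together with (\ref{cap}) and (\ref{cyl}), shows that $0$ is the only even eigenvalue below $\ell$. Even and odd eigenvalues alternate by Sturm's theorem, so at most one odd eigenvalue lies below $\ell$.

In degree one, write the radial factor on the cap as $u=v\cos^\beta t$. By the definition of $b$, integration by parts gives
\begin{multline*}
\int_0^{\pi/2}\Big(u'^2+\frac{(n-2)u^2}{b^2\cos^2t}-\ell u^2\Big)\cos^{n-2}t\,dt\\
=\int_0^{\pi/2}\big(v'^2-(q-\beta)v^2\big)\cos^{n-2+2\beta}t\,dt .
\end{multline*}
On the cylinder the integrand is $u'^2-qu^2$. Thus $X_3>0$ shows that all eigenvalues in degree one are at least $\ell$. Higher degrees only increase the potential term.

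We conclude that $\la_1\geq p$ and $\la_2\geq\ell$. Hence $\sum_{i=1}^n\la_i\geq p+(n-1)\ell>B$. \hfill$\Box$

\vskip0.3cm
For Theorem \ref{th4} we imitate a weighted sphere by parallel sheets joined by many small tubes. Such constructions are familiar from homogenization on manifolds (see \cite{bk}). Write $S=S^{n-1}$.

\begin{lemma}\label{l4}
Let $\rho\geq1$ be continuous on $S$. There are smooth closed connected embedded hypersurfaces $M_h\subset\R^n$ such that, as $h\to0$,
\[
R(M_h)\to1,\qquad\limsup|M_h|\leq\int_S\rho,\qquad\liminf\la_k(M_h)\geq\tfrac14\la_k(\rho\,d\theta).
\]
\end{lemma}

{\it Proof.} Choose finitely many smooth open sets $D_j\subset S$, $j\geq1$, with $\{\rho\geq2j+2\}\subset D_j\Subset\{\rho>2j+1\}$. They are nested, and $\tilde\rho=1+2\sum1_{D_j}$ satisfies $\rho/4\leq\tilde\rho\leq\rho$. Constants in this proof may depend on these sets.

Let $\ep=h^{1+1/n}$. Sheet $0$ is $S$, and for $i=2j-1,2j$, sheet $i$ is $(1+i\ep)D_j$. Join sheets $2j-1$ and $2j$ by a radial wall over $\partial D_j$. For each $i\geq1$, choose a $Ch$-dense finite set in the base of sheet $i$. Do this so that all the chosen points are at distance at least $h$ from one another and from every $\partial D_j$. At each point chosen for $i$, remove discs of angular radius $\ep$ from sheets $i-1$ and $i$, and insert a radial tube. Finally, round off the edges. This changes the metric by a bounded factor, and only within distance $\ep/10$ of the edges.

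The result $M_h$ is connected and embedded, lies within $C\ep$ of $S$, and encloses the origin. The $\ep$-neighborhood $U_h\subset M_h$ of the tubes and walls has area tending to zero. So $R(M_h)\to1$ and $|M_h|\to\int_S\tilde\rho$.

Let $u_h$ be bounded in $H^1(M_h)$. Restrict it to sheet $i$, extend it across the holes by the usual scale-invariant extension from annuli, and then extend it to $S$. The annuli are connected because $n\geq3$. We obtain functions $u_h^i$ which are bounded in $H^1(S)$. Along a subsequence they converge to limits $u^i$, weakly in $H^1$ and strongly in $L^2$. Integration along meridians of the tubes and walls bounds $\int_{U_h}u_h^2$ by $C\ep^2$ plus a constant times the integrals of $(u_h^i)^2$ over sets of vanishing measure. Hence $\int_{U_h}u_h^2\to0$.

Put $f=u_h^i-u_h^{i-1}$. Around a point chosen for $i$, let $B$ be the ball of radius $Ch$, and let $A$ be the annulus with radii $2\ep$ and $3\ep$. Integration along meridians gives $\int_Af^2\leq C\ep^2\mathcal E$, where $\mathcal E$ is the energy of $u_h$ on the tube and its two collars. The Poincar\'e inequality on $B$ then gives
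\[
\int_Bf^2\leq C\Big(\frac h\ep\Big)^{n-1}\Big(h^2\int_B|\ov\nabla f|^2+\int_Af^2\Big)\leq Ch\Big(\int_B|\ov\nabla f|^2+\mathcal E\Big).
\]
These balls cover the base of sheet $i$ with bounded overlap. So $u^i=u^{i-1}$ there, and by induction $u^i=u^0$ there. Consequently
\[
\int_{M_h}u_h^2\to\int_S(u^0)^2\tilde\rho,\qquad\liminf\int_{M_h}|\ov\nabla u_h|^2\geq\int_S|\ov\nabla u^0|^2\tilde\rho .
\]
Apply this to linear combinations of the first $k+1$ eigenfunctions, along any subsequence on which $\la_k(M_h)$ is bounded. The min-max principle gives $\liminf\la_k(M_h)\geq\la_k(\tilde\rho\,d\theta)\geq\frac14\la_k(\rho\,d\theta)$. \hfill$\Box$

\vskip0.3cm
{\it Proof of Theorem \ref{th4}.} Take distinct points $p_1,\dots,p_k\in S$, and let $s$ be the geodesic distance to this set. Put $T=\max s$ and $T'=\min\{T,\pi/2\}$. For $L>0$ and small $r>0$, define
\[
\varphi(s)=e^{L(T-s)}\Big(\frac{\sin T'}{\sin\min\{s,T'\}}\Big)^{n-2},\qquad\rho=\varphi(\max\{s,r\})\geq1 .
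\]
Polar coordinates in the Voronoi cell of each $p_j$ give
\begin{equation}\label{mass}
\int_S\rho\leq e^{LT}\big(|S^{n-1}|+k|S^{n-2}|\,T'\sin^{n-2}T'\big).
\end{equation}

Along a ray $r\leq s\leq s_1$ in such a cell, the density $\psi=\varphi\sin^{n-2}s$ satisfies $\psi'\leq-L\psi$. Integrating by parts and using $2|uu'|\leq\frac L2u^2+\frac2Lu'^2$, we get
\[
\frac{L^2}4\int_r^{s_1}u^2\psi\leq\int_r^{s_1}u'^2\psi+\frac L2u(r)^2\psi(r).
\]
The weight $\rho$ is constant on each ball $B_j=B(p_j,r)$. If $u$ has mean zero on $B_j$ and $r$ is small enough, the trace and Poincar\'e inequalities give
\[
\frac{L^2}4\int_{B_j}u^2+\frac L2\int_{\partial B_j}u^2\leq C_n(L^2r^2+Lr)\int_{B_j}|\ov\nabla u|^2\leq\int_{B_j}|\ov\nabla u|^2 .
\]
These are $k$ linear conditions on $u$, so $\la_k(\rho\,d\theta)\geq L^2/4$. Lemma \ref{l4} now yields hypersurfaces with $\la_kR^2\geq L^2/20$ and $I\leq\frac32|S|^{-1}\int_S\rho$.

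For $k=1$ we have $T=\pi$. Since $|S^{n-2}|\leq\sqrt{n/(2\pi)}\,|S^{n-1}|$, (\ref{mass}) gives $I\leq3\sqrt n\,e^{\pi L}$. If $t\geq9n$, the choice $L=(\log t)/(2\pi)$ gives $I\leq t$ and $\la_1R^2\geq(\log t)^2/(80\pi^2)$. Together with the value $n-1$ for the round sphere, this proves the first inequality for all $t\geq1$.

For general $k$, choose the points so that $T\leq C_nk^{-1/(n-1)}$. Then (\ref{mass}) gives $I\leq A_ne^{LT}$, with $A_n\geq2$ depending only on $n$. If $t\geq A_n^2$, take $L=(\log t)/(2T)$. If $t<A_n^2$, take the round sphere, for which $\la_kR^2\geq k^{2/(n-1)}/C_n$. This proves the second inequality. \hfill$\Box$

\vskip0.2cm
{\bf Remark 4.1.} For plane curves $\Lambda=I^{-2}$, so (\ref{conj}) holds when $n=2$. Only $n=3$ and $n=4$ remain open. By (\ref{b}), any counterexample in these dimensions has isoperimetric ratio below an absolute constant.

\end{document}
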